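\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Curves}{\mathcal{C}}
\newcommand{\reducesto}{\mathrel{\searrow}}
\DeclareMathOperator{\Curr}{Curr}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\Int}{int}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}
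\title{A short proof that smoothing characterizes geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Granado and Thurston proved that a function on the
multi-curves of a closed orientable hyperbolic surface is the
intersection number with a geodesic current exactly when it is additive
and does not increase when an essential crossing is smoothed.

We give a short proof of their theorem, including the uniqueness of the
current and the comparison of topologies. The main step is an exact
four-point inequality for products of group elements in ping-pong
position, which takes two smoothings. It exhibits the current as a weak
limit of explicit finite sums of point masses.
\end{abstract}
\maketitle

\section{Introduction}

Let $S=\Gamma\backslash\bbH^2$ be a closed, connected, orientable
hyperbolic surface. A geodesic current on $S$ is a $\Gamma$-invariant
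Radon measure on the space of geodesics of $\bbH^2$.
Bonahon~\cite{Bon86} introduced the space $\Curr(S)$ of currents as a
completion of the set of weighted closed curves, and extended the
geometric intersection number to it. Each current $\mu$ thus assigns a
length $i(\mu,C)$ to every $C$ in the set $\Curves(S)$ of unoriented
multi-curves. Hyperbolic length~\cite{Bon88}, length in variable
negative curvature~\cite{Ota90} and the length functions of certain
Anosov representations~\cite{MZ19} all have this form.
Mart\'inez-Granado and Thurston recently determined exactly which
functions do.

\begin{thmA}[{\cite[Theorem~A]{MGT26}}]
A function $f\colon\Curves(S)\to\bbR$ equals $i(\mu,\cdot)$ for some
geodesic current $\mu$ if and only if it is additive and satisfies
\emph{smoothing}: $f(C)\ge f(C')$ whenever $C'$ is either of the two
smoothings of $C$ at an essential crossing. The current is then unique.
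Moreover, $\mu\mapsto i(\mu,\cdot)$ is a homeomorphism from $\Curr(S)$
onto its image in $\bbR^{\Curves(S)}$, with the product topology.
\end{thmA}

They also gave a version for functions on the group. Write $g^+$ and
$g^-$ for the attracting and repelling fixed points of $g\ne1$. Two
non-trivial elements $a,b\in\Gamma$ \emph{cross} if their axes meet
transversally. They are \emph{parallel} if $a^+,a^-,b^-,b^+$ are distinct
and occur in this order around the circle, in one direction or the
other. The relevant inequalities are
\begin{align}
f(ab)&\le f(a)+f(b)&&\text{if $a$ and $b$ cross,}\tag{C}\label{eq:C}\\
f(ab)&\ge f(a)+f(b)&&\text{if $a$ and $b$ are parallel.}\tag{P}\label{eq:P}
\end{align}

\begin{thmAprime}[{\cite[Theorem~A$'$]{MGT26}}]
Let $f\colon\Gamma\to\bbR$ be invariant under conjugation, and suppose
that it satisfies \eqref{eq:C}, \eqref{eq:P} and $f(g^n)=nf(g)$ for
$n\ge1$. Then there is a geodesic current $\mu$ with
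$i(\mu,[g])=\frac12\bigl(f(g)+f(g^{-1})\bigr)$ for all $g\in\Gamma$.
Conversely, $g\mapsto i(\mu,[g])$ satisfies these hypotheses for every
current $\mu$.
\end{thmAprime}

The purpose of this paper is to give a short proof of both theorems.

\subsection{The four-point inequality}

Suppose we had an invariant ``distance'' between points of the circle at
infinity. The mass of a box of geodesics should then be an alternating
sum of four distances between its corners. The function $f$ provides no
such distance, so we replace a point by a group element $y$ that maps the
complement of a short arc $I_y$ into $I_y$. We call such an element a
\emph{marker}, and use $f(yz)$ as the distance between markers $y$ and
$z$. For four markers $w,x,y,z$ with disjoint arcs in cyclic order, one
application of \eqref{eq:C} and one of \eqref{eq:P} give
\[
f(wy)+f(xz)\ \ge\ f(wy\cdot xz)\ =\ f(yx\cdot zw)\ \ge\ f(xy)+f(wz).
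\]
So the alternating sum is non-negative before any limit is taken. Every
finite family of markers with disjoint arcs then defines a positive
measure with finite support, and the current is a weak limit of these
measures. It is invariant because conjugates of markers are markers. It
has the right intersection numbers because $f(y\,g^nzg^{-n})$ grows like
$2nf(g)$.

\subsection{Relation to earlier work}

The only previous proof known to us is the one in
\cite[Sections~3--7]{MGT26}. It fixes a simple closed curve $[x]$ and
defines the mass of certain ``right-handed'' boxes as a limit of
alternating sums of values $f([ax^n])$. The limits are controlled by
discrete convexity in one and two variables, together with an analysis of
the axes of words containing high powers. One then shows that these boxes
form a semi-ring, proves finite and countable additivity on it, and
applies Carath\'eodory's theorem. None of those steps is needed here. In
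addition, \cite{MGT26} quotes uniqueness from Otal~\cite{Ota90} and the
statement on topologies from Duchin--Leininger--Rafi~\cite{DLR10}, and it
obtains Theorem~A$'$ using the extension theorem of~\cite{MGT21}. We use
none of these three results. Apart from textbook facts, we quote only
Bonahon's continuity of the intersection number, and only for the last
sentence of Theorem~A.

Several of our ingredients are borrowed. Reading the mass of a box from
the lengths of products goes back to Otal~\cite{Ota90,Ota92}; see also
\cite[Section~3.2]{Rei25}. Proving positivity by joining two curves and
splitting the result is the idea of \cite[Section~5]{MGT26}, where it is
carried out asymptotically. Words of the shape $yg^nzg^{-n}$ are smoothed
for another purpose in \cite[Section~2.4]{MGT26}. For finite metric
spaces the four-point inequality is Kalmanson's condition~\cite{Kal75},
and our finite measures are the associated circular split
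decompositions~\cite{BD92,CF98}. Building a measure on lines from such
finite data is familiar from work on Hilbert's fourth
problem~\cite{Amb76,Ale78}. Our inner and outer bounds on boxes are close
to the treatment of discontinuous cross-ratios by
Burger--Iozzi--Parreau--Pozzetti \cite[Section~4]{BIPP24}, and the
pseudo-metric of Section~\ref{sec:intersection} is theirs
\cite[Section~4]{BIPP21}. What we add is the use of markers, which makes
the four-point inequality exact and available near any four points of the
circle.

\subsection{Organization}

Section~\ref{sec:background} contains the definitions. In
Section~\ref{sec:smoothing} we translate smoothing into group theory and
prove the two inequalities on which the construction rests.
Section~\ref{sec:boxes} defines the finite measures, and
Section~\ref{sec:construct} passes to the limit and recovers $f$. In
Section~\ref{sec:intersection} we start from a current, and finish the
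proofs of Theorems~A and~A$'$. Table~\ref{tab:notation} lists the main
notation.

\begin{table}[ht]
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Object\\
\midrule
$S^1$, $G$ & circle at infinity and space of unoriented geodesics of $\bbH^2$\\
$[g]$, $CD$ & curve represented by $g\in\Gamma$; union of multi-curves $C$ and $D$\\
$I_y$ & arc of the marker $y$\\
$B^-(q)$, $B^+(q)$ & inner and outer box of a quadruple $q$ of markers\\
$m_f(q)$ & mass that $f$ assigns to $q$\\
\bottomrule\addlinespace
\end{tabular}
\caption{Notation.}\label{tab:notation}
\end{table}

\section{Curve functionals and background}
\label{sec:background}

\subsection{Curve functionals}

We follow the conventions of \cite{MGT26}.

\begin{definition}[multi-curve]
A \emph{multi-curve} is a map from a closed $1$-manifold to $S$, taken up
to homotopy, reparametrization (possibly reversing orientations) and
deletion of null-homotopic components. We denote union by juxtaposition.
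A function $f\colon\Curves(S)\to\bbR$ is \emph{additive} if
$f(CD)=f(C)+f(D)$ for all $C,D$. It then vanishes on the empty
multi-curve.
\end{definition}

\begin{definition}[smoothing]
A \emph{crossing} of a representative of $C$ is a pair of distinct points
of its domain with the same image. The representative is \emph{minimal}
if its crossings are transverse and as few as possible. In that case its
crossings are called \emph{essential}, and their number is denoted
$\crn(C)$. Cutting at a crossing and rejoining the four ends in one of
the two other ways gives a \emph{smoothing}. We write $C\reducesto C'$ if
$C'$ is a smoothing of $C$ at an essential crossing.
\end{definition}

After a perturbation that removes triple points, a smoothing deletes one
crossing and keeps the others. Thus $C\reducesto C'$ implies
$\crn(C)>\crn(C')$.

The construction of the current will use only the following properties.

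\begin{definition}[admissible function]
A function $f\colon\Gamma\to\bbR$ is \emph{admissible} if it is invariant
under conjugation and inversion, satisfies \eqref{eq:C} and
\eqref{eq:P}, and satisfies $f(g^n)\ge nf(g)$ for all $g\ne1$ and
$n\ge1$.
\end{definition}

\subsection{The action on the circle}

The group $\Gamma$ preserves the orientation of $S^1=\partial\bbH^2$. Its
non-trivial elements are hyperbolic, and their attracting points are
dense in $S^1$. Two of them that share a fixed point are powers of one
element. Arcs of $S^1$ are always proper and non-degenerate. North--south
dynamics gives, for $h\in\Gamma$ and a closed arc $J$,
\begin{equation}\label{eq:NS}
hJ\subset\Int J\quad\Longrightarrow\quad h\ne1,\quad h^+\in hJ,\quad h^-\notin J.
\end{equation}

\subsection{Geodesic currents}

Let $G$ be the space of unoriented geodesics of $\bbH^2$. For disjoint
arcs $I,J$, the \emph{box} $I\times J\subset G$ consists of the geodesics
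with one endpoint in each. A \emph{closed box} is one with $I$ and $J$
closed; it is compact. Radon measures on $G$ carry the weak$^*$ topology
defined by $C_c(G)$. A sequence of them that is bounded on each compact
set has a convergent subsequence. The $\Gamma$-invariant ones form the
closed subspace $\Curr(S)$.

Let $g\ne1$, and let $L,R$ be the components of
$S^1\setminus\{g^-,g^+\}$. The geodesics that cross the axis of $g$ form
the open box $L\times R$. The \emph{intersection number} $i(\mu,[g])$ is
the $\mu$-mass of any Borel fundamental domain for $\langle g\rangle$ on
$L\times R$. One such domain consists of the geodesics that cross the
axis in a segment $[p,gp)$, so this mass is finite. The definition
extends additively to multi-curves. For each $C$, the function
$\mu\mapsto i(\mu,C)$ is continuous on $\Curr(S)$
\cite[Proposition~4.5]{Bon86}.

\section{Crossings, smoothings and markers}
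\label{sec:smoothing}

\subsection{Essential crossings in terms of axes}

The following dictionary is known; see \cite[Proposition~3]{MGT25} and
\cite[Lemma~1.12]{HS94}. We include a proof to keep the paper
self-contained.

\begin{lemma}\label{lem:dictionary}
Let $a,b\in\Gamma$ be non-trivial and let $D$ be a multi-curve, possibly
empty.
\begin{enumerate}
\item If $a$ and $b$ cross, then $[a][b]D\reducesto[ab]D$ and
$[a][b]D\reducesto[ab^{-1}]D$.
\item If $a$ and $b$ are parallel, or are positive powers of one element,
then $[ab]D\reducesto[a][b]D$ and $[ab]D\reducesto[ab^{-1}]D$.
\end{enumerate}
Every relation $C\reducesto C'$ is one of these, and it can be realized
by cutting and rejoining the geodesic representative of $C$.
\end{lemma}

\begin{proof}
We first describe a minimal representative of a multi-curve with
components $[c_j^{n_j}]$, where $c_j$ is primitive and $n_j\ge1$. Let $t$
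be the number of transverse crossings of the geodesic representative.
Push components with the same image slightly apart, and perturb the $j$th
component to a thin spiral that closes up with $n_j-1$ crossings. The
result has $t+\sum(n_j-1)$ crossings.

No representative has fewer. Indeed, the $t$ transverse crossings
correspond to the $\Gamma$-orbits of pairs of lifts to $\bbH^2$ with
linked endpoints, and such lifts still meet after any homotopy. Also, the
$j$th component lifts to a loop of degree $n_j$ in the annulus
$\langle c_j\rangle\backslash\bbH^2$. If that loop has $r$ crossings, it
splits into at most $r+1$ simple loops, each of degree at most $1$, so
$r\ge n_j-1$. These crossings involve lifts with equal endpoints, so they
are different from the first $t$.

Now (1) follows from the transverse crossing at the projection of the
point where the two axes meet. If $a=c^k$ and $b=c^l$ with $c$ primitive
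and $k,l\ge1$, then (2) follows from the crossing that divides the spiral
into loops of degrees $k$ and $l$. On the closed geodesic, this amounts
to cutting at two points that are $k$ turns apart.

Suppose that $a$ and $b$ are parallel. Let $\rho$ be the reflection in
the common perpendicular $P$ of their axes. Then $a=\alpha\rho$ and
$b=\rho\beta$ for reflections $\alpha,\beta$ whose mirrors lie on
opposite sides of $P$, at positive distance from it. The axis of
$ab=\alpha\beta$ is the common perpendicular of these mirrors, and it
meets $P$ at a point $p$ between them. Hence $b^{-1}p=\beta p$, $p$ and
$ap=\alpha p$ lie on this axis in this order. So the closed geodesic
$[ab]$ has a crossing that divides it into the loops $b$ and $a$. The
crossing is transverse, since otherwise $a$ and $b$ would both preserve
the axis of $ab$. This proves (2).

Finally, let $C'$ and $C''$ be the smoothings of $C$ at any essential
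crossing. Cutting there leaves two based loops $a,b$ and a multi-curve
$D$, so $C,C',C''$ are $[a][b]D$, $[ab]D$, $[ab^{-1}]D$ in some order.
They are not all equal, so $a,b\ne1$. After inverting $b$ if necessary,
(1) or (2) applies. The multi-curve being smoothed there has a larger
value of $\crn$ than the other two, so it is $C$.
\end{proof}

\begin{corollary}\label{cor:admissible}
If $f\colon\Curves(S)\to\bbR$ is additive and satisfies smoothing, then
$g\mapsto f([g])$ is admissible.
\end{corollary}

\begin{proof}
The curve $[g]$ is unchanged by conjugating or inverting $g$. Part (1) of
the lemma gives \eqref{eq:C}. Part (2) gives \eqref{eq:P} and
$f([g^{n+1}])\ge f([g^n])+f([g])$.
\end{proof}

\subsection{Markers}

\begin{definition}[marker]
A \emph{marker} is an element $y\in\Gamma$ together with a closed arc
$I_y$ such that $y(S^1\setminus I_y)\subset I_y$. A \emph{quadruple} is a
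tuple $q=(w,x,y,z)$ of markers whose arcs are pairwise disjoint and occur
in this counterclockwise order.
\end{definition}

The condition on $y$ says that $S^1\setminus I_y$ is disjoint from its
image, so $y^{-1}$ is a marker with the same arc. For $h\in\Gamma$, the
conjugate $hyh^{-1}$ is a marker with arc $hI_y$.

\begin{lemma}\label{lem:markers}
Every open arc $U$ contains the arc of a marker. If $y,z$ are markers
with disjoint arcs, then $yz\ne1$ and
\[
(yz)^-\in\Int I_z,\qquad (yz)^+\in yI_z\subset\Int I_y.
\]
\end{lemma}

\begin{proof}
Choose $h$ with $h^+\in U$, and $g$ not commuting with $h$. For large
$k$, both fixed points of $h^kgh^{-k}$ lie in $U$, hence in the interior
of a closed arc $I\subset U$. A high power of $h^kgh^{-k}$ is a marker
with arc $I$. For the second statement, apply \eqref{eq:NS} to
$J=S^1\setminus\Int I_z$, noting that
$yzJ\subset yI_z\subset\Int I_y\subset\Int J$.
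\end{proof}

\subsection{Two smoothing inequalities}

From here to the end of Section~\ref{sec:construct}, $f$ is an admissible
function. The first inequality will give positivity of the measure.

\begin{proposition}[four-point inequality]\label{prop:fourpoint}
For every quadruple $q=(w,x,y,z)$,
\[
m_f(q)\coloneqq\tfrac14\bigl(f(wy)+f(xz)-f(xy)-f(wz)\bigr)\ge0.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:markers}, the axis of $wy$ runs from $I_y$ to $I_w$ and
the axis of $xz$ runs from $I_z$ to $I_x$, so these elements cross. The
axis of $yx$ runs from $I_x$ to $I_y$ and the axis of $zw$ runs from
$I_w$ to $I_z$, so these elements are parallel. Therefore
\[
f(wy)+f(xz)\ge f(wyxz)=f(yxzw)\ge f(yx)+f(zw)=f(xy)+f(wz).\qedhere
\]
\end{proof}

The second will identify the intersection numbers.

\begin{proposition}[linear growth]\label{prop:growth}
Let $g\ne1$, and let $L,R$ be the components of
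$S^1\setminus\{g^-,g^+\}$, in either order. Let $y,z$ be markers with
$I_y\subset L$ and $I_z\subset R$, and put $z_n=g^nzg^{-n}$. If $n\ge1$
and $g^nI_z\cap I_z=\emptyset$, then
\[
\abs{f(yz_n)-2nf(g)}\le f(yz).
\]
\end{proposition}

\begin{proof}
For every $k$, the element $zyg^k$ maps $\overline R$ into $R$, and
$yg^nzg^{-k}$ maps $\overline L$ into $L$. By \eqref{eq:NS}, all these
elements cross $g^{\pm1}$. So \eqref{eq:C} lets us remove the factors
$g^{\pm1}$ one at a time:
\[
f(yg^nzg^{-n})\le f(yg^nz)+nf(g)=f(zyg^n)+nf(g)\le f(zy)+2nf(g).
\]

For the lower bound we compare $yz_n$ with $yz$. The element $y$ maps $R$
onto an arc disjoint from $R$, preserving orientation. Hence the arcs
$I_z$, $I_{z_n}$, $yI_z$, $yI_{z_n}$ occur in this order around the
circle, and $yz$ crosses $yz_n$ by Lemma~\ref{lem:markers}. In the same
way, $z^{-1}$ maps $\overline L$ onto an arc disjoint from
$\overline L$, so the points $g^-$, $g^+$, $z^{-1}g^-$, $z^{-1}g^+$ occur
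in this order. Thus $z^{-1}g^nz$ and $g^{-n}$ are parallel. By
\eqref{eq:C} and \eqref{eq:P},
\[
f(yz)+f(yz_n)\ge f\bigl((yz)^{-1}yz_n\bigr)
=f(z^{-1}g^nz\cdot g^{-n})\ge2f(g^n)\ge2nf(g).\qedhere
\]
\end{proof}

\section{Boxes and finite measures}
\label{sec:boxes}

\begin{definition}[inner and outer box]
Let $q=(w,x,y,z)$ be a quadruple. Its arcs leave four open gaps in $S^1$.
Let $J$ be the gap between $I_w$ and $I_x$, and let $J'$ be the gap
between $I_y$ and $I_z$. The \emph{inner} and \emph{outer box} of $q$ are
\[
B^-(q)=J\times J',\qquad
B^+(q)=(I_w\cup J\cup I_x)\times(I_y\cup J'\cup I_z).
\]
The first is open and the second is a closed box.
\end{definition}

Call a finite family of markers with pairwise disjoint arcs a
\emph{necklace}. Within one necklace, $m_f$ is given exactly by a
measure.

\begin{lemma}\label{lem:necklace}
For each necklace $\cN$ there is a finite positive measure $\mu_\cN$ on
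$G$ such that
\[
\mu_\cN(B^-(q))=m_f(q)=\mu_\cN(B^+(q))
\]
for all quadruples $q$ from $\cN$. Consequently, for any two quadruples
$q,q'$,
\begin{equation}\label{eq:monotone}
B^+(q)\subset B^-(q')\quad\Longrightarrow\quad m_f(q)\le m_f(q').
\end{equation}
\end{lemma}

\begin{proof}
List the markers of $\cN$ counterclockwise as $x_j$, with cyclic indices.
Pick a point $t_j$ in the gap between $I_{x_j}$ and $I_{x_{j+1}}$, and
put $F_{j,k}=\frac14f(x_jx_k)=F_{k,j}$. Whenever $j,j+1,k,k+1$ are
distinct, give the geodesic with endpoints $t_j,t_k$ the mass
\[
m_f(x_j,x_{j+1},x_k,x_{k+1})=F_{j,k}+F_{j+1,k+1}-F_{j+1,k}-F_{j,k+1}.
\]
This is symmetric in $j$ and $k$, and it is non-negative by
Proposition~\ref{prop:fourpoint}. For a quadruple $q$ from $\cN$, the two
boxes contain the same atoms, and the sum of their masses telescopes in
both indices to $m_f(q)$.

If $B^+(q)\subset B^-(q')$, the arcs of $q$ lie in the gaps of $q'$. The
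eight markers then form a necklace, whose measure gives
\eqref{eq:monotone}.
\end{proof}

Next we check that there are enough quadruples to determine a measure.

\begin{lemma}\label{lem:fine}
There are necklaces $\cN_k$ with the following property. If $K$ is a
closed box and $U\supset K$ is open, then for all large $k$ some
quadruple $q_k$ from $\cN_k$ satisfies
\[
K\subset B^-(q_k)\subset B^+(q_k)\subset U.
\]
\end{lemma}

\begin{proof}
Cut $S^1$ into $k$ equal pieces, and use Lemma~\ref{lem:markers} to place
the arc of one marker in the interior of each. If $K=I\times J$, form
$q_k$ from the nearest markers whose arcs lie wholly beyond the four ends
of $I$ and $J$.
\end{proof}

\begin{lemma}\label{lem:compare}
If Radon measures $\nu,\mu$ on $G$ satisfy $\nu(B^-(q))\le\mu(B^+(q))$
for all quadruples $q$, then $\nu\le\mu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fine} and outer regularity, $\nu(K)\le\mu(K)$ for every
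closed box $K$. The inequality passes to products of half-open arcs,
which are increasing unions of closed boxes. By dyadic subdivision, every
open set is a countable disjoint union of such products. Outer regularity
then gives the inequality for all Borel sets.
\end{proof}

\section{Construction of the dual current}
\label{sec:construct}

\subsection{Passing to the limit}

\begin{proposition}\label{prop:measure}
There is a unique Radon measure $\mu_f$ on $G$ such that
\begin{equation}\label{eq:sandwich}
\mu_f(B^-(q))\le m_f(q)\le\mu_f(B^+(q))\qquad\text{for all quadruples }q.
\end{equation}
It is a geodesic current.
\end{proposition}

\begin{proof}
Let $\mu_k=\mu_{\cN_k}$, with $\cN_k$ as in Lemma~\ref{lem:fine}. Fix a
quadruple $q$, a closed box $K\subset B^-(q)$ and an open set
$U\supset B^+(q)$. For large $k$, that lemma provides quadruples $q_k$
and $q_k'$ for the two inclusions $K\subset B^-(q)$ and
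$B^+(q)\subset U$. By Lemma~\ref{lem:necklace},
\begin{equation}\label{eq:approx}
\mu_k(K)\le m_f(q_k)\le m_f(q)\le m_f(q_k')\le\mu_k(U).
\end{equation}
The inner boxes form an open cover of $G$, and each compact subset of an
inner box lies in a closed box inside it. So the sequence $(\mu_k)$ is
bounded on compact sets, and a subsequence converges to a Radon measure
$\mu_f$.

Let $\varphi\in C_c(G)$ take values in $[0,1]$. By \eqref{eq:approx}, we
have $\int\varphi\,d\mu_f\le m_f(q)$ if $\varphi$ is supported in
$B^-(q)$, and $\int\varphi\,d\mu_f\ge m_f(q)$ if $\varphi=1$ on a
neighborhood of $B^+(q)$. This proves \eqref{eq:sandwich}.

Uniqueness follows from Lemma~\ref{lem:compare}. Conjugating a quadruple
by $h\in\Gamma$ translates its boxes by $h$ and does not change $m_f$. So
$h_*\mu_f$ also satisfies \eqref{eq:sandwich}, and therefore equals
$\mu_f$.
\end{proof}

\subsection{Recovering the functional}

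\begin{theorem}\label{thm:recover}
If $f$ is admissible, then $i(\mu_f,[g])=f(g)$ for every $g\ne1$.
\end{theorem}

\begin{proof}
Let $L$ be the open arc running counterclockwise from $g^-$ to $g^+$, and
let $R$ be the other one. Identify each with $\bbR$ so that $g$ acts by
$t\mapsto t+1$. Then $L\times R=\bbR^2$, and $[0,1)\times\bbR$ is a
fundamental domain for $\langle g\rangle$. Put
\[
M_n=\mu_f\bigl([0,n)^2\bigr),\qquad
a_k=\mu_f\bigl([0,1)\times[k,k+1)\bigr).
\]
Cut $[0,n)^2$ into unit squares. By invariance under $g$ and monotone
convergence,
\begin{equation}\label{eq:average}
\frac{M_n}{n}=\sum_{\abs k<n}\Bigl(1-\frac{\abs k}{n}\Bigr)a_k
\ \longrightarrow\ \sum_{k\in\bbZ}a_k=i(\mu_f,[g]).
\end{equation}

Choose markers $y,z$ with $I_y\subset(0,1)\subset L$ and
$I_z\subset(0,1)\subset R$, and let $y_n,z_n$ be their conjugates by
$g^n$, for $n\ge1$. Then $q_n=(y,y_n,z_n,z)$ is a quadruple, and
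\[
[1,n)^2\subset B^-(q_n)\subset B^+(q_n)\subset[0,n+1)^2.
\]
So $M_{n-1}\le m_f(q_n)\le M_{n+1}$ by \eqref{eq:sandwich}. On the other
hand, $f(y_nz_n)=f(yz)$, and two applications of
Proposition~\ref{prop:growth} give
\[
m_f(q_n)=\tfrac14\bigl(f(yz_n)+f(zy_n)-2f(yz)\bigr)=nf(g)+O(1).
\]
Divide by $n$ and compare with \eqref{eq:average}.
\end{proof}

\section{Intersection functionals}
\label{sec:intersection}

The existence of the dual current is now established. For the remaining
assertions we start from a current $\nu$ and study $i(\nu,\cdot)$.

\subsection{Necessity of smoothing}

We use the pseudo-metric of \cite[Section~4]{BIPP21}. For $\ell\in G$,
let $s_\ell\colon\bbH^2\to\{-1,0,1\}$ vanish on $\ell$ and take the
values $\pm1$ on its two sides. Put
\[
d_\ell(p,p')=\tfrac12\abs{s_\ell(p)-s_\ell(p')},\qquad
d(p,p')=\int_G d_\ell(p,p')\,d\nu(\ell).
\]
The integral is finite because the geodesics meeting $[p,p']$ form a
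compact set. Since $s_\ell$ is monotone along every geodesic, each
$d_\ell$ is a pseudo-metric that is additive along geodesic segments. The
same is then true of $d$, which is also $\Gamma$-invariant. As in
\cite[Lemma~4.4]{MZ19}, for $g\ne1$ and $p\in\bbH^2$ we have
\begin{equation}\label{eq:displacement}
i(\nu,[g])\le d(p,gp),\quad\text{with equality if $p$ is on the axis of $g$.}
\end{equation}
Indeed, for $p_0$ on the axis, $d(p_0,gp_0)$ is the average of the masses
of the two fundamental domains given by $[p_0,gp_0)$ and $(p_0,gp_0]$.
For general $p$, let $n\to\infty$ in
\[
n\,i(\nu,[g])=d(p_0,g^np_0)\le n\,d(p,gp)+2d(p_0,p).
\]

\begin{proposition}\label{prop:necessary}
The functional $i(\nu,\cdot)$ is additive and satisfies smoothing.
\end{proposition}

\begin{proof}
It is additive by definition. Use $d$ to measure the length of piecewise
geodesic paths in $S$. By \eqref{eq:displacement}, every piecewise
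geodesic representative of a multi-curve $C$ has length at least
$i(\nu,C)$, with equality for the geodesic representative. If
$C\reducesto C'$, then Lemma~\ref{lem:dictionary} represents $C'$ by
cutting and rejoining the geodesic representative of $C$. This does not
change the length, so $i(\nu,C')\le i(\nu,C)$.
\end{proof}

\subsection{Bounding the mass of a box}

Uniqueness and the statement on topologies both come from one estimate.

\begin{proposition}\label{prop:inner}
If $f(g)=i(\nu,[g])$, then $\nu(B^-(q))\le m_f(q)$ for every quadruple
$q$.
\end{proposition}

\begin{proof}
For a marker $u$, let $H_u$ be the closed half-plane with ideal boundary
$I_u$. Both $u$ and $u^{-1}$ map the closure of $\bbH^2\setminus H_u$
into $H_u$. Let $u,v$ be markers with disjoint arcs. For any points
$p,p'$, \eqref{eq:displacement} gives
\begin{equation}\label{eq:twosegments}
f(uv)\le d(p',p)+d(p,uvp')=d(p,p')+d(u^{-1}p,vp').
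\end{equation}
By Lemma~\ref{lem:markers}, the axis of $uv$ first leaves $H_v$ and then
enters $H_u$. Suppose that $p'$ and $p$ are the points where it does so.
Then $u^{-1}p\in H_u$, $vp'\in H_v$ and $uvp'\in H_u$. In particular
$p',p,uvp'$ lie on the axis in this order, and \eqref{eq:twosegments} is
an equality.

Let $q=(w,x,y,z)$. Choose points $(p,p')=(p_w,p_y)$ in this way for $wy$,
and $(p_x,p_z)$ for $xz$. Use the same points in \eqref{eq:twosegments}
to bound $f(xy)$ and $f(wz)$. We obtain
\[
4m_f(q)\ge\Delta(p_w,p_x,p_y,p_z)+\Delta(w^{-1}p_w,x^{-1}p_x,yp_y,zp_z),
\]
where
\[
\Delta(r_1,r_2,r_3,r_4)=d(r_1,r_3)+d(r_2,r_4)-d(r_2,r_3)-d(r_1,r_4).
\]
In both terms the four points lie in $H_w,H_x,H_y,H_z$ respectively. It
suffices to show that $\Delta\ge2\nu(B^-(q))$ for any such points.

The four half-planes are disjoint and have convex complements. So
$[r_1,r_3]$ avoids $H_x\cup H_z$ and $[r_2,r_4]$ avoids $H_w\cup H_y$,
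and the cyclic order forces these segments to meet. The triangle
inequality for $d_\ell$ at a common point shows that the integrand of
$\Delta$ is non-negative for every $\ell\in G$. If $\ell\in B^-(q)$, then
$\ell$ separates $r_1,r_4$ from $r_2,r_3$, and the integrand equals $2$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~A]
Suppose that $f$ is additive and satisfies smoothing. By
Corollary~\ref{cor:admissible} and Theorem~\ref{thm:recover}, it agrees
with $i(\mu_f,\cdot)$ on connected curves, and hence on all multi-curves.
The converse is Proposition~\ref{prop:necessary}.

For uniqueness, let $\nu$ be any current with $i(\nu,\cdot)=f$.
Proposition~\ref{prop:inner} and \eqref{eq:sandwich} give
$\nu(B^-(q))\le\mu_f(B^+(q))$ for all $q$, so $\nu\le\mu_f$ by
Lemma~\ref{lem:compare}. Thus $\mu_f-\nu$ is a current whose intersection
number with every curve is zero. It therefore vanishes on the set of
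geodesics crossing the axis of any $g\ne1$. These countably many sets
cover $G$: given a geodesic, take markers $y,z$ with arcs on its two
sides and put $g=yz$. Hence $\nu=\mu_f$.

The map $\nu\mapsto i(\nu,\cdot)$ is continuous by Bonahon's theorem. As
$\Curves(S)$ is countable, $\bbR^{\Curves(S)}$ is metrizable, so
continuity of the inverse can be checked on sequences. Suppose that
$i(\nu_k,C)\to i(\nu,C)$ for every $C$. By Proposition~\ref{prop:inner},
the sequence $(\nu_k)$ is bounded on each inner box, hence on each
compact set. So every subsequence has a further subsequence that
converges to a current. That current has the same intersection numbers as
$\nu$, and equals $\nu$ by uniqueness. Therefore $\nu_k\to\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~A$'$]
If $a,b$ cross or are parallel, then the same is true of
$b^{-1},a^{-1}$. Hence $g\mapsto\frac12\bigl(f(g)+f(g^{-1})\bigr)$ is
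admissible. It vanishes at the identity because $f(1)=2f(1)$, and
Theorem~\ref{thm:recover} provides the current. Conversely,
$g\mapsto i(\mu,[g])$ is admissible by Proposition~\ref{prop:necessary}
and Corollary~\ref{cor:admissible}. It satisfies
$i(\mu,[g^n])=n\,i(\mu,[g])$, because $n$ consecutive translates of a
fundamental domain for $\langle g\rangle$ form one for
$\langle g^n\rangle$.
\end{proof}

\begin{thebibliography}{BIPP24}

\bibitem[Ale78]{Ale78}
R.~Alexander, \emph{Planes for which the lines are the shortest paths
between points}, Illinois J. Math. \textbf{22} (1978), 177--190.

\bibitem[Amb76]{Amb76}
R.~V. Ambartzumian, \emph{A note on pseudo-metrics on the plane},
Z. Wahrsch. Verw. Gebiete \textbf{37} (1976), 145--155.

\bibitem[BD92]{BD92}
H.-J. Bandelt and A.~W.~M. Dress, \emph{A canonical decomposition theory
for metrics on a finite set}, Adv. Math. \textbf{92} (1992), 47--105.

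\bibitem[Bon86]{Bon86}
F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension~3},
Ann. of Math. (2) \textbf{124} (1986), 71--158.

\bibitem[Bon88]{Bon88}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic
currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BIPP21]{BIPP21}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B. Pozzetti, \emph{Currents,
systoles, and compactifications of character varieties}, Proc. Lond.
Math. Soc. (3) \textbf{123} (2021), 565--596.

\bibitem[BIPP24]{BIPP24}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B. Pozzetti, \emph{Positive
crossratios, barycenters, trees and applications to maximal
representations}, Groups Geom. Dyn. \textbf{18} (2024); arXiv:2103.17161.

\bibitem[CF98]{CF98}
V.~Chepoi and B.~Fichet, \emph{A note on circular decomposable metrics},
Geom. Dedicata \textbf{69} (1998), 237--240.

\bibitem[DLR10]{DLR10}
M.~Duchin, C.~J. Leininger and K.~Rafi, \emph{Length spectra and
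degeneration of flat metrics}, Invent. Math. \textbf{182} (2010),
231--277.

\bibitem[HS94]{HS94}
J.~Hass and P.~Scott, \emph{Shortening curves on surfaces}, Topology
\textbf{33} (1994), 25--43.

\bibitem[Kal75]{Kal75}
K.~Kalmanson, \emph{Edgeconvex circuits and the traveling salesman
problem}, Canad. J. Math. \textbf{27} (1975), 1000--1010.

\bibitem[MGT21]{MGT21}
D.~Mart\'inez-Granado and D.~P. Thurston, \emph{From curves to currents},
Forum Math. Sigma \textbf{9} (2021); arXiv:2004.01550.

\bibitem[MGT25]{MGT25}
D.~Mart\'inez-Granado and D.~P. Thurston, \emph{Erratum to `From curves
to currents'}, Forum Math. Sigma \textbf{13} (2025).

\bibitem[MGT26]{MGT26}
D.~Mart\'inez-Granado and D.~P. Thurston, \emph{Lengths as intersections
on surfaces}, preprint (2026), arXiv:2605.04031.

\bibitem[MZ19]{MZ19}
G.~Martone and T.~Zhang, \emph{Positively ratioed representations},
Comment. Math. Helv. \textbf{94} (2019), 273--345.

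\bibitem[Ota90]{Ota90}
J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a
courbure n\'egative}, Ann. of Math. (2) \textbf{131} (1990), 151--162.

\bibitem[Ota92]{Ota92}
J.-P. Otal, \emph{Sur la g\'eom\'etrie symplectique de l'espace des
g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat.
Iberoamericana \textbf{8} (1992), 441--456.

\bibitem[Rei25]{Rei25}
C.~Reid, \emph{Boundary currents of Hitchin components}, preprint (2025),
arXiv:2504.12294.

\end{thebibliography}

\end{document}
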